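\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\title{Optimal rates for inferring diffusivity from killed diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A molecule diffuses in a bounded domain of $\R^d$ with unknown diffusivity $D$ until it binds, at a known rate $q$. Nickl and Seizilles showed that $D$ can be recovered at an algebraic rate from the binding positions of $n$ molecules, provided that $q$ is small and nearly constant, $d\le3$, and the initial density $\phi$ is suitably prepared. We remove the restrictions on $q$ and $d$, and determine the optimal rate. A Gaussian process posterior is consistent at every identifiable $D$, and converges algebraically as soon as $\phi/q$ is nowhere flat. For $D\in H^\alpha$, $d\ge2$, every smooth $q>0$ and generic $\phi$, the local minimax rate on an open dense set of diffusivities is exactly $n^{-\alpha/(2\alpha+d+3)}$. This holds in $L^1$ in all dimensions, and in $L^2$ for $d=2,3$. Under the hypotheses of Nickl and Seizilles the $L^2$ rate is the same up to a logarithm, which is needed in some cases. For large $\alpha$ the posterior mean attains this rate. The proofs rest on counting the directions in which a transport operator is small.
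\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Molecules in a cell nucleus diffuse until they bind, and recording where they bind is much easier than following their paths. Nickl and Seizilles \cite{NS} modelled this by a killed diffusion, and proved that the binding positions suffice to recover a spatially varying diffusivity. Their theorem leaves two questions, raised in \cite[Remarks 4.7 and 5.7]{NS}. It requires a small and nearly constant binding rate, although the regions of interest are those where binding is strong. And its rate of convergence is slower than $n^{-1/(d+2)}$, however smooth the diffusivity is. This article addresses both questions.

\subsection{Observation model and main results}

Let $\Omega\subset\R^d$ be a bounded convex domain with smooth boundary. Let $(X_t)$ be the reflected diffusion with generator $\nabla\cdot(D\nabla)$ and initial density $\phi$. It binds at the first time $\tau$ at which $\int_0^\tau q(X_t)dt$ exceeds an independent standard exponential variable. Let $u_D$ solve
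\begin{equation}\label{pde}
\cL_Du:=\nabla\cdot(D\nabla u)-qu=-\phi\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega .
\end{equation}
By the Feynman--Kac formula and the symmetry of $\cL_D$, the position $X_\tau$ has density $qu_D$; see \cite[Section 3]{NS}. We observe $n$ independent binding positions $Y_1,\dots,Y_n$, and write $\mathbb P_D$ for their law. Remark \ref{rem:data} covers Poisson and histogram data.

Throughout, $\alpha>d+2$, and $q,\phi\in H^\alpha(\Omega)$ are known, with $\min q>0$, $\phi\ge0$ and $\int\phi=1$. As in \cite{NS}, the diffusivity is known near the boundary. Fix a smooth domain $\cO$ with closure $K\subset\Omega$, and set
\[
\HH=\{h\in H^\alpha(\R^d):\operatorname{supp}h\subset K\},\qquad \cD=\{D\in\tfrac12+\HH:\min D>\tfrac14\},
\]
with the $H^\alpha$ topology. Let $\bar D_n$ be the posterior mean for the Gaussian process prior of Section \ref{sec:prior}. Our first result holds for every $d\ge1$ and places no restriction on the size of $q$.

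\begin{theorem}\label{thm:cons}
Let $D_0\in\cD$.
\begin{itemize}
\item[(a)] $D_0$ is identifiable if and only if $u_{D_0}$ is not constant on any open subset of $\cO$. In that case $\|\bar D_n-D_0\|_\infty\to0$ in probability. Every $D_0$ is identifiable if $\phi/q$ is not constant on any open subset of $\cO$.
\item[(b)] Suppose that $\phi/q$ is of \emph{type $k$}: it is $C^k$ near $K$, and at each point of $K$ one of its derivatives of order $1,\dots,k$ is nonzero. Then $\|\bar D_n-D_0\|_\infty=O_P(n^{-\beta})$ for an explicit $\beta=\beta(\alpha,d,k)>0$, which tends to $1/2$ as $\alpha\to\infty$.
\end{itemize}
\end{theorem}

Some condition linking $q$ to $\phi$ is unavoidable. If $q$ is a multiple of $\phi$, then $u_D$ is constant and the data carry no information on $D$.

We say that a rate $r_n$ is \emph{attained in $L^p$ on} $\mathcal U\subset\cD$ if some estimator satisfies
\[
\lim_{L\to\infty}\limsup_{n}\sup_{D\in\mathcal U}\mathbb P_D(\|\hat D_n-D\|_p>Lr_n)=0 .
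\]
It is a \emph{lower bound in $L^p$ on} $\mathcal U$ if $\liminf_n\inf_{\hat D_n}\sup_{D\in\mathcal U}\mathbb P_D(\|\hat D_n-D\|_p>cr_n)>0$ for some $c>0$.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and
\[
\gamma=\frac{\alpha}{2\alpha+d+3}.
\]
\begin{itemize}
\item[(a)] For all smooth $q$ and $\phi$, the rate $n^{-\gamma}$ is a lower bound in $L^1$, hence in $L^2$, on every nonempty open subset of $\cD$.
\item[(b)] Let $q$ be smooth. For a residual set of smooth positive densities $\phi$, there is an open dense set of $D_0\in\cD$ having a neighbourhood on which $n^{-\gamma}$ is attained. This holds in $L^1$ for every $d$. It holds in $L^2$ if $d=2$, or if $d=3$ and $\alpha\ge6$.
\item[(c)] Under the hypotheses of \cite[Theorem 1.2]{NS}, and more generally under Condition \textup{(N)} of Section \ref{sec:inf}, the rate $(\log n/n)^\gamma$ is attained in $L^2$ on a neighbourhood of $D_0$. If the critical points of $u_{D_0}$ in $K$ are nondegenerate, so is $n^{-\gamma}$.
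\item[(d)] Let $q$ be constant and $D_0=1/2$. For some smooth $\phi$, Condition \textup{(N)} holds and $(\log n/n)^\gamma$ is a lower bound in $L^2$ on every neighbourhood of $D_0$. For another, $\phi/q$ is of type $2$ and $n^{-\alpha/(2\alpha+d+5)}$ is such a lower bound.
\end{itemize}
\end{theorem}

By (d), the logarithm in (c) cannot be removed, and (b) does not extend to all identifiable $D_0$. The upper bounds are proved for one-step estimators. For smoother truths the Bayesian method is optimal too.

\begin{theorem}\label{thm:bayes}
If $\alpha\ge5d+9$, then $\bar D_n$ converges under $\mathbb P_{D_0}$ at the rates in Theorem \ref{thm:main}(b) and (c), with the possible exception of the $L^2$ rate in (b) for $d=3$.
\end{theorem}

The exponent can be guessed as follows. A perturbation $h$ of $D$ affects the data through the $H^{-2}$ norm of $\nabla\cdot(h\nabla u_D)$. At frequency $N$ this loses two derivatives only if $h$ is nearly constant along the flow lines of $\nabla u_D$, and there are about $N^{d-1}$ such directions rather than $N^d$. The variance is therefore $N^{4}N^{d-1}/n$, against a squared bias $N^{-2\alpha}$.

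The closest related work concerns the Darcy problem, in which $q=0$ and the source has one sign. Its stability theory goes back to \cite{Ri,Al,IK}; see also \cite{Bo}, and \cite{BN} for sources that change sign. Penalised and plug-in estimators reach $n^{-(\alpha-1)/(2\alpha+d+2)}$ \cite{NGW,Wa}, and Gaussian posteriors are treated in \cite{GN}. Linear functionals are studied in \cite{NP} and, by means of one-step estimators, in \cite{LCH}. Rei\ss\ and Wang \cite{RW} found the minimax $L^2$ rate up to logarithmic factors, on local H\"older--Zygmund classes around the constant conductivity on a ball. We know their paper only through the account in \cite{LCH}, and claim no priority for the exponent in that setting. The results here are exact in order, are not perturbative, allow saddle points and sources of both signs, and include the posterior distribution.

Our results have some limits. The known functions $q,\phi$ are smoother than in \cite{NS}, histograms must be finer, and the procedures use $\alpha$ and a bound on the norm of $D_0$. We have not proved the $L^2$ statement of Theorem \ref{thm:main}(b) for $d\ge4$, or for $d=3$ and $5<\alpha<6$.

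\subsection{Basic notation}

We write $\|\cdot\|_p$ for $L^p$ norms. Functions with compact support in $\Omega$ are extended by zero, and their Sobolev norms are taken on $\R^d$. We put
\[
s=(d+1)/2,\qquad a=\alpha-s,\qquad T_uh=\nabla\cdot(h\nabla u),\qquad A_Dh=-\cL_D^{-1}T_{u_D}h .
\]
For $1+d/2<r\le\alpha$, let $\cD^r_B$ be the set of $D\ge1/4$ with $D=1/2$ outside $K$ and $\|D-1/2\|_{H^r}\le B$. It is compact in $C^1$.

Fix an even Schwartz function $\kappa$ whose Fourier transform is compactly supported and equals $1$ on the unit ball. Let $P_M$ be convolution with $\kappa_M=M^d\kappa(M\cdot)$. Writing $h=P_Mh+(h-P_Mh)$ and optimising in $M$ gives, for $\|h\|_{H^r}\lesssim1$,
\begin{equation}\label{interp}
\|h\|_{C^1}\lesssim\|h\|_1^{\frac{r-1-d/2}{r+d/2}},\qquad
\|h\|_{H^s}\lesssim\|h\|_1^{\frac{r-s}{r+d/2}},\qquad
\|\nabla h\|_\infty\lesssim\|h\|_\infty^{1-\frac1{r-d/2}} .
\end{equation}

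\section{Risk bounds from counting weakly observed directions}\label{sec:abstract}

Let $A:\HH\to L^2(\Omega)$ be bounded and linear. For $M\ge1$ define the inner product $Q_M(\cdot,\cdot)$ on $\HH$ by
\[
Q_M(h)=Q_M(h,h)=\|Ah\|_2^2+M^{-2\alpha-4}\|h\|_{H^\alpha}^2 .
\]
Since $\HH$ embeds compactly in $L^2$, it has a $Q_M$-orthonormal basis $(e_{M,j})_{j\ge1}$ that is orthogonal in $L^2$, with $\|e_{M,j}\|_2$ nonincreasing. By the min--max principle,
\begin{equation}\label{minmax}
\|h\|_2\le\omega\,Q_M(h)^{1/2}\text{ on a subspace of codimension}\le m\ \Longrightarrow\ \|e_{M,j}\|_2\le\omega\text{ for }j>m .
\end{equation}

\begin{condition}\label{cond:A}
For given $N,\ell\ge1$ and $p\in\{1,2\}$:
\begin{itemize}
\item[(i)] for all $M\ge N$ and $\lambda\ge1$, there is a subspace of codimension at most $C\ell\lambda M^d/N$ on which $\|h\|_2\le C(\lambda^{-1}M^2\|Ah\|_2+M^{-\alpha}\|h\|_{H^\alpha})$;
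\item[(ii)] $\|h\|_p\le CN^2Q_N(h)^{1/2}$ for all $h\in\HH$.
\end{itemize}
\end{condition}

\begin{theorem}\label{thm:trace}
Under (i) there is $m_0\lesssim\ell N^{d-1}$ such that
\begin{equation}\label{trace}
\sup_{j>m_0}\|e_{N,j}\|_2\lesssim N^2,\qquad \sum_{j>m_0}\|e_{N,j}\|_2^2\lesssim\ell N^{d+3}.
\end{equation}
If (ii) also holds and $Z=\sum_jz_je_{N,j}$ with $Ez_j^2\lesssim1/n$, then $E\|Z\|_p^2\lesssim\ell N^{d+3}/n$.
\end{theorem}

\begin{proof}
For $i\ge0$ apply (i) with $M=2^iN$ and $\lambda=2^{i(\alpha+2)}$. We get $\|h\|_2\lesssim2^{-i\alpha}N^2Q_N(h)^{1/2}$ on a subspace of codimension at most $m_i=\lfloor C\ell\,2^{i(\alpha+2+d)}N^{d-1}\rfloor$. By \eqref{minmax}, the sum in \eqref{trace} is bounded by a multiple of
\[
\sum_{i\ge0}m_{i+1}2^{-2i\alpha}N^4\lesssim\ell N^{d+3}\sum_{i\ge0}2^{i(d+2-\alpha)},
\]
and the series converges. Now split $Z=Z'+Z''$ at the index $m_0$. By (ii), $E\|Z'\|_p^2\lesssim N^4EQ_N(Z')\lesssim N^4m_0/n$. By \eqref{trace}, $E\|Z''\|_2^2\lesssim\ell N^{d+3}/n$.
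\end{proof}

\section{Inference on the diffusion parameter}\label{sec:inf}

The sharp rates depend on the gradient flow of $u=u_D$. We say that $D$, or $u$, satisfies:
\begin{itemize}
\item[(M)] if all critical points of $u$ in $K$ are nondegenerate;
\item[(N)] if $\fm\Delta u-\nabla u\cdot\nabla\fm>0$ on $K$ for some $\fm\in C^1(\R^d)$;
\item[(S)] if $d\le3$, (M) holds, $\Delta u\neq0$ at the critical points in $K$, and along each orbit of $\nabla u$ in $K$ that joins two saddles, their unstable and stable manifolds are transversal.
\end{itemize}
These conditions are open in $u\in C^2$; for (S) see Section \ref{sec:S}. If $d=2$, then (S) implies (N), by Theorem \ref{thm:transport}. For $d\ge2$ we distinguish four cases.
\begin{center}
\begin{tabular}{clcc}
Case & Hypothesis & $p$ & $\ell_n$\\ \hline
1 & (M) & 1 & 1\\
2 & (N) & 2 & $\log n$\\
3 & (M) and (N) & 2 & 1\\
4 & (S), $d=3$, $\alpha\ge6$ & 2 & 1
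\end{tabular}
\end{center}
In each case we set
\begin{equation}\label{N}
N=(n/\ell_n)^{1/(2\alpha+d+3)},\qquad\text{so that}\qquad N^{-2\alpha}=\ell_nN^{d+3}/n=(\ell_n/n)^{2\gamma}.
\end{equation}
Either choice of $\ell_n$ may be used in Theorem \ref{thm:cons}.

\begin{remark}\label{rem:N}
Under the hypotheses of \cite[Theorem 1.2]{NS}, Section 8 of that paper shows that $\pm\Delta u+\mu|\nabla u|^2\ge c>0$ on the region where $D$ is unknown, for one choice of sign and some $\mu>0$. Then (N) holds with $\fm=\pm e^{\mp\mu u}$. Condition (N) does not need $q$ to be small. At a critical point $D\Delta u=qu-\phi$, so by Lemma \ref{lem:mult} it holds whenever $qu-\phi$ has one strict sign at the critical points in $K$. For instance, if the molecules are released outside $K$, then (N) holds for all $q$ and all $D$.
\end{remark}

\begin{remark}\label{rem:data}
In \cite{NS} the number of molecules is Poisson with mean $n$. Our upper bounds carry over by conditioning on this number. The lower bounds carry over because the Kullback--Leibler divergences are unchanged. Counts in bins of diameter $o(n^{-1/2})$ also suffice. Indeed, the density $qu_D$ is Lipschitz and bounded below, so redrawing each point uniformly in its bin changes $\mathbb P_D$ by $o(1)$ in Hellinger distance.
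\end{remark}

\subsection{Construction of the prior and of the estimators}\label{sec:prior}

\emph{The prior.} Let $W$ be the centred Gaussian process with reproducing kernel Hilbert space $\HH$. Since $\alpha-a>d/2$, we have $E\|W\|_{H^a}^2<\infty$. Let $\Gamma_n$ be the law of
\[
\tfrac12+\sigma_nW,\qquad\sigma_n^2=N^{2\alpha+4}/n=N^{1-d}/\ell_n .
\]
The prior $\Pi$ is $\Gamma_n$ conditioned on $\Theta=\cD_B^a$, where $B>\|D_0-1/2\|_{H^a}$. The posterior is $d\Pi(D|Y)\propto\prod_iu_D(Y_i)\,d\Pi(D)$. Rescaled priors of this kind come from \cite{MNP}, but the amount of rescaling here is different.

\emph{The one-step estimator.} Split the sample into two halves. For each half let $\hat u^{(1)}$, respectively $\hat u^{(2)}$, be the average of the measures $\delta_{Y_i}/q(Y_i)$. These are unbiased for $u_D$. Let $\|\cdot\|_*$ be the norm dual to $H^s(\Omega)$. Choose a pilot $\tilde D$ from a countable $C^1$-dense subset of $\cD_B^\alpha$ so as to minimise $\|u_D-\hat u^{(1)}\|_*$ up to an error $n^{-1/2}$. With $A=A_{\tilde D}$, define $\hat h_M\in\HH$ by
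\begin{equation}\label{normal}
Q_M(\hat h_M,h)=\langle\hat u^{(2)}-u_{\tilde D},Ah\rangle\qquad\text{for all }h\in\HH .
\end{equation}
In Cases 1--3 the estimator is $\hat D=\tilde D+\hat h_N$.

In Case 4 a few directions must be penalised less. For $l\ge0$ and a large constant $C_0$ put
\[
M_l=2^{3l/(2\alpha)}N,\qquad m_l=\lfloor C_02^{-4l}M_l^2\rfloor,\qquad \mathcal V_l=\operatorname{span}\{e_{M_i,j}:i\ge l,\ j\le m_i\},
\]
and $\mathcal V_{-1}=L^2(K)$. Let $l_*$ be the first index with $m_l=0$. Let $\pi_l$ be the $L^2$-orthogonal projection onto $\mathcal V_{l-1}\ominus\mathcal V_l$, so that $\pi_0+\dots+\pi_{l_*}$ is the identity. The estimator is $\hat D=\tilde D+\sum_{l\le l_*}\pi_l\hat h_{M_l}$.

\subsection{Convergence of the one-step estimators}

The proofs in this section use the analytical results of Section \ref{sec:pde}.

\begin{theorem}\label{thm:onestep}
Let $d\ge2$, and let $\mathcal C\subset\cD_B^\alpha$ be closed in $C^1$. Suppose that all its elements fall under the same one of Cases 1--4. Then $\hat D$ attains the rate $N^{-\alpha}$ in $L^p$ on $\mathcal C$.
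\end{theorem}

One may take for $\mathcal C$ a small closed $H^\alpha$-ball around any $D_0\in\cD$ satisfying the hypothesis. This gives Theorem \ref{thm:main}(c). If $\phi=0$ on $K$, one may take the whole of $\cD^\alpha_B$ in Case 2.

\begin{proof}
Let $D_0\in\mathcal C$, and put $u_0=u_{D_0}$, $h_0=D_0-\tilde D$ and $w=u_0-u_{\tilde D}$. All constants below are uniform over $\mathcal C$, by compactness.

\emph{Step 1: the pilot.} Since $s>d/2$, we have $E\|\hat u^{(1)}-u_0\|_*^2\lesssim1/n$. Hence $\|w\|_*\le Ln^{-1/2}$ outside an event of probability $O(L^{-2})$. We condition on a first half-sample with this property, and let constants depend on $L$. Let $\tilde w$ be the extension of $w$ to $\R^d$ by an operator bounded on $L^2$ and $H^{\alpha+1}$. Pairing $w$ with $P_N\tilde w$ and with $\tilde w-P_N\tilde w$ gives
\[
\|w\|_2\lesssim N^s\|w\|_*+N^{-\alpha-1}\lesssim N^{-\alpha-1},
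\]
because $\sqrt n\ge N^{\alpha+1+s}$. By Theorem \ref{thm:transport} and Lemma \ref{lem:ell}, $\|h_0\|_1\lesssim\|T_{u_0}h_0\|_2\lesssim N^{1-\alpha}$. So by \eqref{interp},
\[
\|h_0\|_{C^1}\lesssim N^{-\zeta},\qquad\zeta=\frac{(\alpha-1)(\alpha-1-d/2)}{\alpha+d/2}.
\]
Here $\zeta>1$ in all cases, and $\zeta>2$ in Case 4. In particular Corollary \ref{cor:verify} applies to $A=A_{\tilde D}$ for large $n$. Lemma \ref{lem:ell} also gives $w=Ah_0+\varrho$ with $\|\varrho\|_2\lesssim N^{-\alpha-1-\zeta}$.

\emph{Step 2: Cases 1--3.} By \eqref{normal}, $\hat h_M-h_0=Z_M+v_M$, where
\[
Q_M(Z_M,h)=\langle\hat u^{(2)}-u_0,Ah\rangle,\qquad Q_M(v_M,h)=\langle\varrho,Ah\rangle-M^{-2\alpha-4}\langle h_0,h\rangle_{H^\alpha}.
\]
It follows that
\begin{equation}\label{bv}
EQ_M(Z_M,h)^2\lesssim Q_M(h)/n,\qquad Q_M(v_M)^{1/2}\lesssim\|\varrho\|_2+M^{-\alpha-2}.
\end{equation}
Take $M=N$. Condition \ref{cond:A}(ii) gives $\|v_N\|_p\lesssim N^{-\alpha}$. Theorem \ref{thm:trace} and \eqref{N} give $E\|Z_N\|_p^2\lesssim N^{-2\alpha}$.

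\emph{Step 3: Case 4.} Put $\omega_l=2^lM_l^2$. If $C_0$ is large, then $\|e_{M_l,j}\|_2\lesssim\omega_l$ for $j>m_l$, by Corollary \ref{cor:verify} and \eqref{minmax}. Since $\pi_le_{M_l,j}=0$ for $j\le m_l$,
\begin{equation}\label{block}
\|\pi_lh\|_2\lesssim\omega_lQ_{M_l}(h)^{1/2}\qquad\text{for all }h\in\HH .
\end{equation}
The squared error is $\sum_l\|\pi_l(Z_{M_l}+v_{M_l})\|_2^2$. The definition of $l_*$ gives $2^{l_*(4-3/\alpha)}\lesssim N^2$, so $\omega_{l_*}=2^{l_*(1+3/\alpha)}N^2\lesssim N^3$. By \eqref{bv} and \eqref{block},
\[
\sum_l\|\pi_lv_{M_l}\|_2^2\lesssim N^6\|\varrho\|_2^2+\sum_l2^{-l}N^{-2\alpha}\lesssim N^{-2\alpha}.
\]
By \eqref{trace}, $E\|\pi_0Z_N\|_2^2\lesssim N^6/n$. Now let $l\ge1$ and let $f$ be a unit vector in the range of $\pi_l$. By \eqref{block}, $\langle\cdot,f\rangle_{L^2}=Q_{M_l}(\cdot,f^*)$ for some $f^*$ with $Q_{M_l}(f^*)\lesssim\omega_l^2$. So $E\langle Z_{M_l},f\rangle_{L^2}^2\lesssim\omega_l^2/n$. The range has dimension $O(2^{-4l}M_l^2)$, whence
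\[
E\|\pi_lZ_{M_l}\|_2^2\lesssim2^{-2l}M_l^6/n=2^{-l(2-9/\alpha)}N^{-2\alpha}.
\]
This is summable in $l$.
\end{proof}

\subsection{Posterior contraction theorems}

Fix $D_0\in\cD$, and write $u_0=u_{D_0}$, $h=D-D_0$ and $w=u_D-u_0$. Let $\mathbb G_n$ be the empirical process of the sample. Then $|\mathbb G_nF|\le\xi_n\|F\|_{H^s(\Omega)}$ for all $F$, where $E\xi_n^2\lesssim1$. We work on the event $\{\xi_n\le L\}$, whose probability is $1-O(L^{-2})$. The log-likelihood ratio is
\begin{equation}\label{llr}
\Lambda_n(D)=-n\,\mathrm{KL}(qu_0,qu_D)+\sqrt n\,\mathbb G_n\log(1+w/u_0).
\end{equation}

\begin{lemma}\label{lem:forward}
Let $d\ge1$ and $\eps_n=n^{-a/(2\alpha)}$. There is $L'$ such that, on the above event and for large $n$,
\[
\Pi(\|u_D-u_0\|_2>L'\eps_n\,|\,Y)\le e^{-n\eps_n^2}.
\]
\end{lemma}

\begin{proof}
On $\Theta$ the densities are bounded above and below, and $w$ is bounded in $H^{a+1}$. So the divergence in \eqref{llr} is comparable to $\|w\|_2^2$, and
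\[
\|\log(1+w/u_0)\|_{H^s}\lesssim\|w\|_{H^s}\lesssim\|w\|_2^{1-s/(a+1)}.
\]
Since $a(\alpha+1)<\alpha(a+1)$, we have $\sqrt n\,x^{1-s/(a+1)}=o(nx^2)$ uniformly in $x\ge\eps_n$. Thus $\Lambda_n\le-cn\|w\|_2^2$ if $\|w\|_2\ge\eps_n$. Also $\Lambda_n\ge-Cn\eps_n^2$ if $\|h\|_2\le\eps_n$, because $\|w\|_2\lesssim\|h\|_2$.

It remains to show that $\Gamma_n(D\in\Theta,\|h\|_2\le\eps_n)\ge e^{-Cn\eps_n^2}$. The set $\Theta$ contains an $H^a$-ball of some radius $\delta_0$ around $D_0$, and $\sigma_n\le1$. By the Cameron--Martin shift inequality \cite[Corollary 2.6.18]{GiN} and the Gaussian correlation inequality \cite{Ro}, the probability is at least
\[
e^{-C\sigma_n^{-2}}\Pr(\|W\|_2\le\eps_n)\Pr(\|W\|_{H^a}\le\delta_0).
\]
The last factor is a positive constant. The usual small ball estimate \cite{LL} gives $-\log\Pr(\|W\|_2\le\eps)\lesssim\eps^{-2d/(2\alpha-d)}$. Both $\sigma_n^{-2}$ and $\eps_n^{-2d/(2\alpha-d)}$ are $O(n^{s/\alpha})=O(n\eps_n^2)$, as required.
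\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
The identifiability statements are in Theorem \ref{thm:stab}(a). If $D_0$ is identifiable, then, since $\Theta$ is compact in $C^1$, $\|w\|_2\to0$ forces $\|h\|_\infty\to0$. As $\Theta$ is bounded, Lemma \ref{lem:forward} gives (a). With Theorem \ref{thm:stab}(b) it gives (b), with
\[
\beta=\frac a{2\alpha}\cdot\frac{a-1}{a+1}\cdot\frac{a-d/2}{a+d/2+4k}.\qedhere
\]
\end{proof}

The next theorem implies Theorem \ref{thm:bayes}, by Jensen's inequality and Section \ref{sec:generic}. Following Le Cam's classical method, we compare the posterior with that of the linearised model.

\begin{theorem}\label{thm:post}
Let $d\ge2$ and $\alpha\ge5d+9$, and let $D_0$ fall under Case 1, 2 or 3. Then
\[
\int\|D-D_0\|_p\,d\Pi(D|Y)=O_P(N^{-\alpha}).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: localisation.} Let $\mathcal E=\{D\in\Theta:\|h\|_1\le n^{-(a-2)/(2\alpha)}\}$. On $\Theta$ we have $\|h\|_1\lesssim\|w\|_2^{(a-1)/(a+1)}$, by Theorem \ref{thm:transport} and Lemma \ref{lem:ell}. Since $a(a-1)/(a+1)>a-2$, Lemma \ref{lem:forward} shows that the complement of $\mathcal E$ has posterior mass at most $e^{-n\eps_n^2}$. Its contribution to the integral is negligible. On $\mathcal E$, \eqref{interp} gives $\|h\|_{H^s}\lesssim\delta_n:=n^{-\vartheta}$, where
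\[
2\vartheta=\frac{a-2}\alpha\cdot\frac{a-s}{a+d/2}\ge1-\frac{3d/2+3}{\alpha-1/2}>\frac23 .
\]

\emph{Step 2: expansion.} Write $w=A_{D_0}h+\varrho$ as in Lemma \ref{lem:ell}. Since $H^s$ is an algebra, on $\mathcal E$ we have $\|w\|_{H^{s+1}}\lesssim\delta_n$ and $\|\varrho\|_{H^{s+1}}\lesssim\|h\nabla w\|_{H^s}\lesssim\delta_n^2$. Put $Ah=(q/u_0)^{1/2}A_{D_0}h$. Expanding \eqref{llr} and using $\int qw=0$, we get, uniformly on $\mathcal E$,
\[
\Lambda_n(D)=\Lambda_n^0(D)+O(n\delta_n^3+\sqrt n\,\delta_n^2),\qquad \Lambda_n^0(D)=\sqrt n\,\mathbb G_n(A_{D_0}h/u_0)-\tfrac n2\|Ah\|_2^2 .
\]
The error is $o(1)$. So the probability measure $d\Pi^0\propto e^{\Lambda_n^0}d\Gamma_n$ satisfies
\begin{equation}\label{compare}
\int_{\mathcal E}\|h\|_p\,d\Pi(\cdot|Y)\le\frac{e^{o(1)}}{\Pi^0(\mathcal E)}\int\|h\|_p\,d\Pi^0 .
\end{equation}

\emph{Step 3: the Gaussian measure $\Pi^0$.} Define $Q_N$ with this $A$. By conjugacy, under $\Pi^0$ we have $h=v+Z+Z'$. Here $Z'=n^{-1/2}\sum_jg_je_{N,j}$ with independent standard normal $g_j$, and for all $f\in\HH$
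\[
Q_N(v,f)=-N^{-2\alpha-4}\langle D_0-\tfrac12,f\rangle_{H^\alpha},\qquad Q_N(Z,f)=n^{-1/2}\mathbb G_n(A_{D_0}f/u_0).
\]
Thus $Q_N(v)^{1/2}\lesssim N^{-\alpha-2}$ and $\|v\|_{H^\alpha}\lesssim1$. In any $Q_N$-orthonormal basis, the coefficients of $Z+Z'$ have second moments at most $2/n$. Corollary \ref{cor:verify} and Theorem \ref{thm:trace} therefore give
\begin{equation}\label{gauss}
E\int\|h\|_p^2\,d\Pi^0\lesssim N^{-2\alpha}.
\end{equation}
It remains to show that $\Pi^0(\mathcal E)\to1$ in probability. The $L^1$ constraint follows from \eqref{gauss}, since $\gamma>(a-2)/(2\alpha)$. Next, $\|v\|_{H^a}\to0$ by interpolation. Finally, choose a $Q_N$-orthonormal basis that is orthogonal in $H^a$. As $Q_N\ge N^{-2\alpha-4}\|\cdot\|_{H^\alpha}^2$,
\[
E\|Z+Z'\|_{H^a}^2\le2\sigma_n^2E\|W\|_{H^a}^2\to0 .
\]
So $D\in\Theta$ with probability tending to one. The theorem follows from \eqref{compare} and \eqref{gauss}.
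\end{proof}

\section{Analytical results}\label{sec:pde}

Fix $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $K$. All neighbourhoods of $K$, or of its points, are taken inside the interior of $\{\chi=1\}$. Given $u$, let $\Phi_t$ be the flow of $b=\chi\nabla u$, and let $J_t=\exp\int_0^t(\nabla\cdot b)\circ\Phi_\theta\,d\theta$ be its Jacobian. For $h\in C^1$ supported in $\{\chi=1\}$,
\begin{equation}\label{flow}
\tfrac d{dt}\big(J_t\,h\circ\Phi_t\big)=J_t\,(T_uh)\circ\Phi_t .
\end{equation}

\subsection{Elliptic estimates}

\begin{lemma}\label{lem:ell}
The following hold uniformly in $D,D'\in\cD_B^r$.
\begin{itemize}
\item[(a)] $\cL_D^{-1}:H^{j-1}(\Omega)\to H^{j+1}(\Omega)$ is bounded for real $1\le j\le r$. Moreover $\|u_D\|_{H^{r+1}}\lesssim1$ and $u_D\gtrsim1$, and $D\mapsto u_D$ is continuous from $C^1$ to $C^2$.
\item[(b)] $\|\cL_D^{-1}g\|_2\asymp\|g\|_{H^{-2}}$ for $g\in L^2$ supported in $K$.
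\item[(c)] With $h=D'-D$ and $w=u_{D'}-u_D$, we have
\[
w=-\cL_{D'}^{-1}T_{u_D}h=A_Dh+\varrho,\qquad\varrho=-\cL_D^{-1}\nabla\cdot(h\nabla w),
\]
\[
\|w\|_2\asymp\|T_{u_D}h\|_{H^{-2}}\lesssim\|h\|_2,\qquad\|T_{u_D}h\|_2\lesssim\|w\|_2^{\frac{r-1}{r+1}},\qquad\|\varrho\|_2\lesssim\|h\|_{C^1}\|w\|_2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
The mapping property is standard regularity for the Neumann problem, since $\nabla D$ lies in the algebra $H^{r-1}$. Part (b) follows from the case $j=1$ and the identities
\[
\langle\cL_D^{-1}g,F\rangle=\langle g,\chi\cL_D^{-1}F\rangle,\qquad\langle g,F\rangle=\langle\cL_D^{-1}g,\cL_D(\chi F)\rangle .
\]
The identities in (c) come from subtracting the equations \eqref{pde}. The estimates follow from (b), using interpolation between $H^{-2}$ and $H^{r-1}$ for the second and two integrations by parts for the third. Continuity in $C^2$ follows by interpolation. Each $u_D$ is positive on $\bar\Omega$ by the strong maximum principle and Hopf's lemma, and uniformly so by compactness.
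\end{proof}

\subsection{Identifiability and stability}

We start from an inequality that goes back to Alessandrini \cite{Al}. If $h\in C^1$ has compact support in $\Omega$, then $\nabla\cdot(|h|\nabla u)=\operatorname{sgn}(h)T_uh$ almost everywhere. Multiplying by $u$ and integrating gives
\begin{equation}\label{ales}
\int|h||\nabla u|^2\le\|u\|_\infty\|T_uh\|_1 .
\end{equation}

\begin{theorem}\label{thm:stab}
Let $D_0\in\cD\cap\cD_B^a$ and $u=u_{D_0}$.
\begin{itemize}
\item[(a)] If $u$ is not constant on any open subset of $\cO$, then $u_D=u$ and $D\in\cD_B^a$ imply $D=D_0$. If $u$ is constant on such a set, then so is $\phi/q$, and $D_0$ is not identifiable.
\item[(b)] If $\phi/q$ is of type $k$, then for all $D\in\cD_B^a$,
\[
\|D-D_0\|_\infty\lesssim\|u_D-u\|_2^\theta,\qquad\theta=\frac{a-1}{a+1}\cdot\frac{a-d/2}{a+d/2+4k}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $h=D-D_0$ and $I=\int|h||\nabla u|^2$. By \eqref{ales} and Lemma \ref{lem:ell}, $I\lesssim\|u_D-u\|_2^{(a-1)/(a+1)}$. This gives the first claim of (a). If $u$ is constant on a ball, then $qu=\phi$ there, and changing $D_0$ inside the ball does not change $u$.

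For (b), put $\psi=\phi/q$, so that $\psi=u-q^{-1}\nabla\cdot(D_0\nabla u)$. Let $\cB$ be a ball of small radius $\rho$ centred at a point of $K$ where $|h|$ is maximal. Take $\eta\in C_c^\infty(\cB)$ with $0\le\eta\le1$, $|\nabla\eta|\lesssim1/\rho$ and $\eta=1$ on the concentric ball of half the radius. Choose the constant $\bar\psi$ so that $g=\eta(\psi-\bar\psi)$ has mean zero. Then $|g|\lesssim\rho$ and $|\nabla g|\lesssim1$. With $\bar u$ the mean of $u$ over $\cB$, Poincar\'e's inequality gives
\[
\int\eta(\psi-\bar\psi)^2=\int g\psi=\int g(u-\bar u)+\int D_0\nabla u\cdot\nabla(g/q)\lesssim\int_{\cB}|\nabla u| .
\]
By Taylor's formula and the equivalence of norms on polynomials of degree at most $k$, the left side is at least $c\rho^{d+2k}$. Hence $\int_{\cB}|\nabla u|^2\gtrsim\rho^{d+4k}$. On $\cB$ we have $\|h\|_\infty\le|h|+\rho\|\nabla h\|_\infty$. Integrating this against $|\nabla u|^2$ gives
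\[
\|h\|_\infty\le C\rho^{-d-4k}I+\rho\|\nabla h\|_\infty .
\]
Take $\rho=c\|h\|_\infty^{1/(a-d/2)}$ with $c$ small. By \eqref{interp} the last term is absorbed, and the claim follows.
\end{proof}

The sharp rates need linear stability estimates, which we prove in Section \ref{sec:transport}.

\begin{theorem}\label{thm:transport}
Let $d\ge2$, and let $u_0\in C^3(\bar\Omega)$ satisfy one of the conditions below. There are a compact neighbourhood $K'$ of $K$ and a constant $C$ such that the corresponding estimates hold for all $u$ in a $C^2$-neighbourhood of $u_0$, and all $h\in C^1$ supported in $K'$.
\begin{itemize}
\item[(a)] Under \textup{(M)}: $\|h\|_1\le C\|T_uh\|_2$, and $\int_K|\nabla u|^{-1}\le C$.
\item[(b)] Under \textup{(N)}: $\|h\|_2\le C\|T_uh\|_2$, and $\int_K\min(M,|\nabla u|^{-1})\le C\log(2M)$ for $M\ge1$.
\item[(c)] Under \textup{(S)} with $d=3$: for each $0<\delta\le1$ there is a set $S_\delta$, depending on $u$, with
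\[
\|h\|_2\le C\big(\delta^{-1/2}\|T_uh\|_2+\|h\|_{L^2(S_\delta)}\big),\qquad\int_{S_\delta}|\nabla u|^{-1}\le C\delta^2 .
\]
\end{itemize}
If $d=2$, then \textup{(S)} implies \textup{(N)}.
\end{theorem}

\subsection{Smoothing and counting}

In this subsection $D\in\cD_B^\alpha$, $u=u_D$ and $T=T_u$, and constants are uniform in $D$. Mollifying $Th$ directly would cost $M^{1-\alpha}$. A commutator estimate of classical type (compare \cite[Lemma 2.100]{BCD}) saves one derivative.

\begin{lemma}\label{lem:smooth}
Let $K'$ be a compact neighbourhood of $K$. For $h\in\HH$ and $M\ge1$ there is $h'\in C^1$, supported in $K'$, with
\[
\|h-h'\|_2\lesssim M^{-\alpha}\|h\|_{H^\alpha},\qquad\|Th'\|_2\lesssim M^2\|Th\|_{H^{-2}}+M^{-\alpha}\|h\|_{H^\alpha}.
\]
\end{lemma}

\begin{proof}
Put $g=h/D$ and $V=\chi D\nabla u$, so that $Th=\nabla\cdot(gV)$. Both $V$ and
\[
f=\nabla\cdot V=\chi(qu-\phi)+D\nabla\chi\cdot\nabla u
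\]
are bounded in $H^\alpha$. Take a smooth $\chi_1$ supported in $K'$ and equal to $1$ near $K$, and let $h'=\chi_1DP_Mg$. The first estimate is clear. Since $g\nabla\chi_1=0$,
\[
Th'=\chi_1\big(P_MTh+[V\cdot\nabla,P_M]g+[f,P_M]g\big)+(V\cdot\nabla\chi_1)(P_Mg-g).
\]
We have $\|P_MTh\|_2\lesssim M^2\|Th\|_{H^{-2}}$. The last term and $[f,P_M]g=f(P_M-1)g-(P_M-1)(fg)$ are $O(M^{-\alpha}\|g\|_{H^\alpha})$ in $L^2$.

The remaining commutator is a bilinear Fourier multiplier. If $\xi$ is the frequency of $g$ and $\eta$ that of $V$, its symbol is bounded by
\[
|\xi|\,\big|\hat\kappa(\xi/M)-\hat\kappa((\xi+\eta)/M)\big| .
\]
This vanishes if $|\xi|,|\eta|\le M/2$. It is also $O(\min(|\xi|,|\eta|))$: this is trivial if $|\eta|\ge|\xi|/2$, and otherwise follows from $|\nabla\hat\kappa(z)|\lesssim1/|z|$. So the symbol is $O(M^{-\alpha}(|\eta||\xi|^\alpha+|\xi||\eta|^\alpha))$. Since $\alpha>1+d/2$, Young's convolution inequality bounds the commutator in $L^2$ by $CM^{-\alpha}\|V\|_{H^\alpha}\|g\|_{H^\alpha}$.
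\end{proof}

The next proposition is the source of the factor $N^{d-1}$. It needs no hypothesis on the flow.

\begin{proposition}\label{prop:count}
Let $S\subset K$ be measurable, $M,\lambda\ge1$ and $0<\theta<1$. There is a subspace of $\HH$ of codimension at most
\[
C\theta^{-2}\lambda M^{d-1}\int_S\min(M,|\nabla u|^{-1})
\]
on which $\|h\|_{L^2(S)}\le\theta\|h\|_2+C(\lambda^{-1}M^2\|Th\|_{H^{-2}}+M^{-\alpha}\|h\|_{H^\alpha})$.
\end{proposition}

\begin{proof}
Average along the flow by setting $Uh=\lambda\int_0^{1/\lambda}J_{-t}\,h\circ\Phi_{-t}\,dt$. This operator is bounded on $L^2$. With $h'$ from Lemma \ref{lem:smooth}, \eqref{flow} gives $\|h'-Uh'\|_2\lesssim\lambda^{-1}\|Th'\|_2$. From
\[
h-P_MUh=(h-P_Mh)+P_M(1-U)(h-h')+P_M(1-U)h'
\]
we obtain
\begin{equation}\label{approx}
\|h-P_MUh\|_2\lesssim\lambda^{-1}M^2\|Th\|_{H^{-2}}+M^{-\alpha}\|h\|_{H^\alpha}.
\end{equation}
The operator $F=1_SP_MU$ has kernel
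\[
F(y,x)=1_S(y)\,\lambda\int_0^{1/\lambda}\kappa_M(y-\Phi_tx)\,dt,
\]
and $\int|F(y,x)|dx\lesssim1$.

We claim that during $[0,1]$ an orbit spends time $O(r/|b(y)|)$ in the ball of radius $r$ around $y$. Let $L=\max(1,\|\nabla b\|_\infty)$. It suffices to consider time intervals of length $1/(8L)$, and radii $r<|b(y)|/(8L)$. If the orbit is in the ball at some time, its velocity is then within $|b(y)|/8$ of $b(y)$. By Gronwall's inequality the velocity stays within $|b(y)|/2$ of $b(y)$ on the whole interval. The time spent in the ball is thus at most $4r/|b(y)|$, which proves the claim.

Since $|\kappa_M(z)|\lesssim M^d\sum_{j\ge0}4^{-j}1\{|z|\le2^j/M\}$, the claim gives $|F(y,x)|\lesssim\min(M^d,\lambda M^{d-1}/|b(y)|)$. Therefore
\[
\|F\|_{HS}^2\lesssim\lambda M^{d-1}\int_S\min(M,|\nabla u|^{-1}).
\]
At most $\theta^{-2}\|F\|_{HS}^2$ singular values of $F$ exceed $\theta$. On the orthogonal complement of the corresponding singular vectors, $\|Fh\|_2\le\theta\|h\|_2$. Combine this with \eqref{approx}.
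\end{proof}

\begin{corollary}\label{cor:verify}
Let $\mathcal C$ be as in Theorem \ref{thm:onestep}, and let $D\in\cD_B^\alpha$ be close enough to $\mathcal C$ in $C^1$. Let $A:\HH\to L^2$ satisfy $\|Ah\|_2\asymp\|A_Dh\|_2$. Then Condition \ref{cond:A}(i) holds with $\ell=\ell_n$, and Condition \ref{cond:A}(ii) holds in Cases 1--3. In Case 4, for all $l\ge0$ and $M\ge1$,
\[
\|h\|_2\lesssim2^lM^2Q_M(h)^{1/2}\quad\text{on a subspace of codimension at most }C2^{-4l}M^2 .
\]
\end{corollary}

\begin{proof}
By compactness, Theorem \ref{thm:transport} applies to $u_D$ with uniform constants. By Lemma \ref{lem:ell}(b), $\|Ah\|_2\asymp\|Th\|_{H^{-2}}$. For (i), use Proposition \ref{prop:count} with $S=K$ and $\theta=1/2$, and note that $\min(M,x)\le(M/N)\min(N,x)$ for $M\ge N$. For (ii), apply Theorem \ref{thm:transport}(a) or (b) to the function $h'$ of Lemma \ref{lem:smooth} with $M=N$. In Case 4, part (c) of that theorem, applied to $h'$ with $\delta=4^{-l}$, gives
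\[
\|h\|_2\le C_1\big(2^lM^2Q_M(h)^{1/2}+\|h\|_{L^2(S_\delta\cap K)}\big).
\]
Now use Proposition \ref{prop:count} with $S=S_\delta\cap K$, $\lambda=1$ and $\theta=1/(2C_1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:transport}}\label{sec:transport}

\subsection{Multipliers and part (b)}

Integration by parts gives
\begin{equation}\label{energy}
\frac12\int h^2(\fm\Delta u-\nabla u\cdot\nabla\fm)=\int\fm\,h\,T_uh .
\end{equation}
This identity is used with exponential weights in \cite{IK,NGW}. Under (N), the weight on the left is bounded below on a neighbourhood $K'$ of $K$, uniformly in $u$ near $u_0$. This proves the first estimate in (b).

Condition (N) also forces $\Delta u_0\ne0$ at the critical points in $K$. So $K$ is covered by finitely many cubes, on each of which either $|\nabla u|\ge c$ or $|\partial_i^2u|\ge c$ for some fixed $i$. Hence $|\{x\in K:|\nabla u|\le r\}|\lesssim r$, which gives the second estimate.

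The following criterion produces multipliers. Its proof is a duality argument in the manner of Sullivan \cite{Su}.

\begin{lemma}\label{lem:mult}
Let $u\in C^3$ and let $K_*\subset K$ be compact. Suppose that for every complete orbit of $\nabla u$ in $K_*$, constant orbits included, either $\Delta u>0$ on its backward limit set or $\Delta u<0$ on its forward limit set. Then $\fm\Delta u-\nabla u\cdot\nabla\fm>0$ on $K_*$ for some $\fm\in C^1(\R^d)$.
\end{lemma}

\begin{proof}
Suppose not. By the Hahn--Banach theorem, some probability measure $\nu$ on $K_*$ annihilates $\fm\nabla\cdot b-b\cdot\nabla\fm$ for every $\fm\in C^1$. For $F\in C^1$, the function $\fm_t=J_t^{-1}F\circ\Phi_t$ solves $\partial_t\fm_t=b\cdot\nabla\fm_t-\fm_t\nabla\cdot b$. So $\int\fm_t\,d\nu$ does not depend on $t$.

Taking $F\ge0$ with zero set $K_*$ shows that the orbit of $\nu$-almost every point stays in $K_*$. Taking $F=1$ gives $\int J_t^{-1}d\nu=1$ for all $t$. By Fatou's lemma, for $\nu$-almost every point, $J_t^{-1}$ tends to infinity neither as $t\to\infty$ nor as $t\to-\infty$. But the hypothesis says that it does so in at least one direction.
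\end{proof}

\subsection{Proof of part (a)}

Choose $K'$ so that all critical points of $u_0$ in $K'$ lie in $K$. Around each of them, $z$ say, choose a small ball $\cB_z$, and let $\cB_z'$ be the concentric ball of half the radius. We may arrange the following for all $u$ near $u_0$:
\begin{itemize}
\item the balls $\cB_z$ are disjoint, and $|\nabla u|\ge c$ on $K'\setminus\bigcup\cB'_z$;
\item on $\cB_z$, the Hessian of $u$ is within $\lambda_z/2$ of $H_z=\nabla^2u_0(z)$, where $\lambda_z$ is the least modulus of an eigenvalue of $H_z$;
\item the balls around local maxima are forward invariant, and those around local minima are backward invariant.
\end{itemize}
On $\cB_z$ we then have $|\nabla u(x)-\nabla u(x')|\ge c|x-x'|$. So $|\{x\in K:|\nabla u|\le r\}|\lesssim r^d$, and $\int_K|\nabla u|^{-1}\lesssim1$. By \eqref{ales}, it remains to bound $\int_{\cB_z}|h|$ for each $z$. Replacing $u$ by $-u$ if necessary, we may assume that $z$ is not a local maximum.

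\emph{Step 1: escape from one ball.} For any critical point $z'$ that is not a local maximum,
\begin{equation}\label{escape}
|\{x:\Phi_{[0,t]}x\subset\cB_{z'}\}|\lesssim e^{-ct}.
\end{equation}
To see this, let $\Sigma=\operatorname{sgn}(H_{z'})$, and let $y$ be the difference of two orbits in $\cB_{z'}$. Then
\[
\tfrac d{dt}\langle\Sigma y,y\rangle\ge\lambda_{z'}|y|^2\ge\lambda_{z'}\langle\Sigma y,y\rangle .
\]
If $y(0)$ is parallel to an eigenvector of $H_{z'}$ with positive eigenvalue, it follows that $|y(0)|^2e^{\lambda_{z'}t}\lesssim1$. Fubini's theorem gives \eqref{escape}.

\emph{Step 2: global escape.} Let $E_t=\{x:\Phi_{[0,t]}x\subset K',\ \Phi_tx\in\cB_z\}$. We claim that $|E_t|\lesssim e^{-c't}$.

An orbit starting in $E_t$ avoids the balls around maxima up to time $t$. It spends a bounded total time outside $\bigcup\cB'_{z'}$, since $u$ increases there at a rate bounded below. Each passage from $\cB'_{z'}$ to the complement of $\cB_{z'}$ uses a fixed amount of that time. Hence, after removing from $[0,t]$ at most $k_0$ gaps of bounded length, we are left with intervals on each of which the orbit stays in a single ball. Here $k_0$ does not depend on the orbit.

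For a constant $L$, consider the windows $[t_j,(L+1)t_j]$, where $t_j=(L+1)^{-j}t$ and $1\le j\le2k_0+1$. For large $t$ each gap meets at most two windows, so some window meets no gap. Applying \eqref{escape} to $\Phi_{t_j}x$ gives
\[
|E_t|\lesssim\sum_j\exp\big(\|\nabla\cdot b\|_\infty t_j-cLt_j\big).
\]
Choosing $L$ large proves the claim.

\emph{Step 3.} For $x\in\cB_z$, integrate \eqref{flow} backwards until time $-t$, or until the orbit leaves $K'$, where $h=0$. Integrating over $x$ and changing variables, we get
\[
\int_{\cB_z}|h|\le\int_{E_t}|h|+\int_0^t\int_{E_\theta}|T_uh|\,dx\,d\theta .
\]
As $t\to\infty$ the first term vanishes. The second is at most $\|T_uh\|_2\int_0^\infty|E_\theta|^{1/2}d\theta\lesssim\|T_uh\|_2$.\qed

\subsection{Proof of part (c)}\label{sec:S}

\emph{Step 1: saddle connections.} Along a transversal orbit joining two saddles, the dimensions of the unstable and stable manifolds add up to at least $d+1$. If $d=2$ this is impossible. Every nonconstant complete orbit in $K$ then starts at a minimum or ends at a maximum, and Lemma \ref{lem:mult} gives (N).

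If $d=3$, both manifolds have dimension two, so no two saddle connections in $K$ can be concatenated. Limits of connections in $K$ are broken connections in $K$, and a transversal connection is isolated. Hence there are only finitely many. The same compactness argument, applied to a sequence $u\to u_0$ in $C^2$, shows that (S) is an open condition for $d\le3$.

Choose a small open ball $\cB_i$ centred at a point of each connection, with $|\nabla u_0|\ge c$ on $\cB_i$. Lemma \ref{lem:mult} applies to $K_*=K\setminus\bigcup\cB_i$. For $K'$ close enough to $K$, \eqref{energy} then gives
\begin{equation}\label{reduce}
\|h\|_2\lesssim\|T_uh\|_2+\sum_i\|h\|_{L^2(\cB_i)}.
\end{equation}

\emph{Step 2: passing a saddle.} Consider a connection from $z_-$ to $z_+$, with ball $\cB$. The Hessian at $z_+$ has one positive eigenvalue $\lambda_+$, and $\Delta u_0(z_+)<\lambda_+$. Write the local stable manifold of $z_+$ as a graph over the stable eigenspace, and let $y$ be the signed height above this graph. On a small neighbourhood $\mathcal N$ of $z_+$, for some $c>0$,
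\[
\tfrac d{dt}|y|\ge(\lambda_+-c)|y|\quad\text{along orbits},\qquad\Delta u\le\lambda_+-2c .
\]
Put $y_+=y\circ\Phi_{t_0}$ on $\cB$, where $t_0$ is a fixed large time. Let $x\in\cB$ with $|y_+(x)|\ge\delta$. While its orbit stays in $\mathcal N$ after time $t_0$, we have $\delta e^{(\lambda_+-c)t}\lesssim1$. Therefore
\begin{equation}\label{jac}
J_t(x)\lesssim\delta^{-1}e^{-ct}.
\end{equation}
If $\cB$ is small, the orbit leaves $\mathcal N$ close to one of the two unstable branches of $z_+$. By Step 1, each branch either ends at a local maximum in $K$ or leaves $K$. In the second case it leaves $K'$, if $K'$ is small enough. So after a bounded time the orbit has either left $K'$ or entered a forward invariant ball on which $\Delta u\le-c$. After decreasing $c$, \eqref{jac} thus holds up to the exit time $t_x\le\infty$ from $K'$.

By \eqref{flow}, $h(x)=-\int_0^{t_x}J_t(x)(T_uh)(\Phi_tx)\,dt$. Minkowski's inequality, a change of variables and \eqref{jac} give
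\[
\|h\|_{L^2(\cB\cap\{|y_+|\ge\delta\})}\lesssim\int_0^\infty\delta^{-1/2}e^{-ct/2}dt\ \|T_uh\|_2\lesssim\delta^{-1/2}\|T_uh\|_2 .
\]
Reversing time gives the same bound with a function $y_-$ that defines the unstable manifold of $z_-$.

\emph{Step 3.} By transversality, $y_+$ and $y_-$ are two of three $C^1$ coordinates on $\cB$, if $\cB$ is small. So $\cB\cap\{|y_+|<\delta,\ |y_-|<\delta\}$ has volume $O(\delta^2)$. Let $S_\delta$ be the union of these sets over all connections. Then (c) follows from \eqref{reduce}. All the choices persist for $u$ near $u_0$, since local stable and unstable manifolds depend $C^1$-continuously on the $C^1$ vector field \cite[Chapter 2]{PdM}.\qed

\section{Remaining proofs for Theorem \ref{thm:main}}

\subsection{Lower bounds: parts (a) and (d)}

\begin{lemma}\label{lem:lower}
Let $D_0\in\cD$. For each $n$ let $h_1,\dots,h_m\in\HH$ have disjoint supports, where $m=m_n\to\infty$. Put $h_\epsilon=\sum_j\epsilon_jh_j$ for $\epsilon\in\{0,1\}^m$. Suppose that
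\[
\|h_\epsilon\|_{H^\alpha}\lesssim1,\qquad n\|T_{u_{D_0}}h_\epsilon\|_{H^{-2}}^2\lesssim m,\qquad\|h_j\|_p^p\gtrsim r_n^p/m .
\]
Then $r_n$ is a lower bound in $L^p$ on every neighbourhood of $D_0$.
\end{lemma}

\begin{proof}
For small $c$, all the $D_0+ch_\epsilon$ lie in the given neighbourhood. By Lemma \ref{lem:ell}(c), their laws have Kullback--Leibler divergence $O(c^2m)$ from $\mathbb P_{D_0}$. By the Varshamov--Gilbert bound, at least $2^{m/8}$ of them are separated in $L^p$ by a multiple of $cr_n$. Apply \cite[Theorem 2.5]{Ts}.
\end{proof}

Write $y=(y_1,y')$ with $y'=(y_2,\dots,y_d)$. Fix $0\ne\eta_0\in C_c^\infty((0,1)^{d-1})$, and put $\eta_j(y')=(\partial_{y_2}^2\eta_0)(Ny'-j)$. Here $j$ runs over $\asymp N^{d-1}$ lattice points, chosen so that the supports lie in a fixed small cube. Each $\eta_j$ is $N^{-2}$ times a second derivative, so
\begin{equation}\label{osc}
\Big\|\sum_jg_j(y_1)\eta_j(y')\Big\|_{H^{-2}}^2\lesssim N^{-4}N^{1-d}\sum_j\|g_j\|_{L^2(\R)}^2 .
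\end{equation}
In each construction below, $\|h_\epsilon\|_{H^i}\lesssim N^{i-\alpha}$ for all integers $i\ge0$. The first hypothesis of Lemma \ref{lem:lower} then follows by interpolation.

\begin{proof}[Proof of (a)]
The given open set contains a smooth $D_0$. If $u_0=u_{D_0}$ is constant on $\cO$, then distinct elements of the set have the same law, and the claim is trivial. Otherwise, near some point of $\cO$ there are smooth coordinates $y$ in which $\nabla u_0=\partial_{y_1}$. In these coordinates $T_{u_0}h=\partial_{y_1}h+h\Delta u_0$. Take a nonzero bump function $g$, and let
\[
N=n^{1/(2\alpha+d+3)},\qquad h_j=N^{-\alpha}g(y_1)\eta_j(y').
\]
Changes of coordinates and multiplication by smooth functions are locally bounded on $H^{-2}$. So \eqref{osc} gives $n\|T_{u_0}h_\epsilon\|_{H^{-2}}^2\lesssim nN^{-2\alpha-4}=N^{d-1}\asymp m$. Also $\|h_j\|_1\asymp N^{-\alpha}/m$. Lemma \ref{lem:lower} applies with $p=1$ and $r_n=N^{-\alpha}$.
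\end{proof}

\begin{proof}[Proof of (d)]
Translate so that $0\in\cO$. Let $v\in C_c^\infty(\Omega)$ have mean zero. For small $c>0$, the function $\phi=|\Omega|^{-1}+c(qv-\Delta v/2)$ is a positive density, and $u_0=(q|\Omega|)^{-1}+cv$ solves \eqref{pde} with $D_0=1/2$. Fix $0\ne g\in C_c^\infty((1,2))$.

First take $v=-x_1^2$ near $K$. Then (N) holds with $\fm=-1$. Let $N=(n/\log n)^{1/(2\alpha+d+3)}$, and
\[
h_{l,j}=N^{-\alpha}(\log N)^{-1/2}\,2^{l/2}g(2^lx_1)\eta_j(x'),\qquad l_0\le l\le\log_2N,
\]
with $l_0$ fixed so that the supports lie in $\cO$. There are $m\asymp N^{d-1}\log N$ such functions, and $\|h_{l,j}\|_2^2\asymp N^{-2\alpha}/m$. The operator $T_{u_0}h=-2c\,\partial_1(x_1h)$ merely replaces $g(t)$ by $-2c(tg(t))'$. By \eqref{osc}, $n\|T_{u_0}h_\epsilon\|_{H^{-2}}^2\lesssim nN^{-2\alpha-4}\asymp m$. This gives the lower bound $(\log n/n)^\gamma$.

Next take $v=x_1^3$ near $K$. There $\phi/q$ is a cubic in $x_1$ with distinct critical points, so it is of type $2$. Let
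\[
N=n^{1/(2\alpha+d+5)},\qquad h_j=N^{1/2-\alpha}g(Nx_1)\eta_j(x').
\]
Then $m\asymp N^{d-1}$ and $\|h_j\|_2^2\asymp N^{-2\alpha}/m$. Now $T_{u_0}h=3c\,\partial_1(x_1^2h)$ replaces $g(t)$ by $3cN^{-1}(t^2g(t))'$. So $n\|T_{u_0}h_\epsilon\|_{H^{-2}}^2\lesssim nN^{-2\alpha-6}\asymp m$, and $N^{-\alpha}$ is a lower bound.
\end{proof}

\subsection{Genericity: part (b)}\label{sec:generic}

Call a function \emph{good} if it satisfies (S) when $d\le3$, and (M) when $d\ge4$. This is an open condition in $C^2$. Let $\mathcal P$ be the set of smooth strictly positive probability densities on $\bar\Omega$. With the $C^\infty$ topology it is a Baire space. Fix a smooth $D\in\cD$. The set of $\phi\in\mathcal P$ for which $u_D$ is good is open, and we show that it is dense.

Given $\phi$, extend $\chi u_D$ by zero to a large flat torus. Morse functions whose Laplacian does not vanish at any critical point are open and dense in $C^\infty$. By the Kupka--Smale theorem for gradients of a fixed metric \cite[Chapter 6]{BH}, Morse functions whose stable and unstable manifolds are all transversal are dense too. Cutting off such an approximation, we find $v\in C_c^\infty(\Omega)$, arbitrarily small in $C^\infty$, for which $u_D+v$ is good. After a small change of $v$ away from $K$, we also have $\int qv=0$. Then $\phi-\cL_Dv$ belongs to $\mathcal P$ and is close to $\phi$, and its solution is $u_D+v$.

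Intersect these open dense sets over a countable dense family of smooth $D\in\cD$. For $\phi$ in the resulting residual set, the set of $D_0$ with $u_{D_0}$ good is open and dense in $\cD$. Every such $D_0$ falls under Case 1. It falls under Case 3 if $d=2$, and under Case 4 if $d=3$ and $\alpha\ge6$. Theorem \ref{thm:onestep} completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{Al} Alessandrini, G. (1986). An identification problem for an elliptic equation in two variables. \emph{Ann. Mat. Pura Appl.} \textbf{145} 265--295.

\bibitem{BN} Bachmayr, M. and Nguyen, V. K. (2018). Identifiability of diffusion coefficients for source terms of non-uniform sign. arXiv:1809.05178.

\bibitem{BCD} Bahouri, H., Chemin, J.-Y. and Danchin, R. (2011). \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer.

\bibitem{BH} Banyaga, A. and Hurtubise, D. (2004). \emph{Lectures on Morse Homology}. Kluwer.

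\bibitem{Bo} Bonito, A., Cohen, A., DeVore, R., Petrova, G. and Welper, G. (2017). Diffusion coefficients estimation for elliptic partial differential equations. \emph{SIAM J. Math. Anal.} \textbf{49} 1570--1592.

\bibitem{GiN} Gin\'e, E. and Nickl, R. (2016). \emph{Mathematical Foundations of Infinite-Dimensional Statistical Models}. Cambridge Univ. Press.

\bibitem{GN} Giordano, M. and Nickl, R. (2020). Consistency of Bayesian inference with Gaussian process priors in an elliptic inverse problem. \emph{Inverse Problems} \textbf{36} 085001.

\bibitem{IK} Ito, K. and Kunisch, K. (1994). On the injectivity and linearization of the coefficient-to-solution mapping for elliptic boundary value problems. \emph{J. Math. Anal. Appl.} \textbf{188} 1040--1066.

\bibitem{LL} Li, W. V. and Linde, W. (1999). Approximation, metric entropy and small ball estimates for Gaussian measures. \emph{Ann. Probab.} \textbf{27} 1556--1578.

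\bibitem{LCH} Liu, Y., Chang, X. and Hu, Q. (2026). Minimax estimation of linear functionals in the Darcy inverse problem. arXiv:2611.01290.

\bibitem{MNP} Monard, F., Nickl, R. and Paternain, G. P. (2021). Consistent inversion of noisy non-Abelian X-ray transforms. \emph{Comm. Pure Appl. Math.} \textbf{74} 1045--1099.

\bibitem{NP} Nickl, R. and Paternain, G. P. (2022). On some information-theoretic aspects of non-linear statistical inverse problems. \emph{Proc. Int. Cong. Math. 2022}, Vol. 7, 5516--5538.

\bibitem{NS} Nickl, R. and Seizilles, F. (2025). Inferring diffusivity from killed diffusion. arXiv:2503.14978.

\bibitem{NGW} Nickl, R., van de Geer, S. and Wang, S. (2020). Convergence rates for penalized least squares estimators in PDE constrained regression problems. \emph{SIAM/ASA J. Uncertain. Quantif.} \textbf{8} 374--413.

\bibitem{PdM} Palis, J. and de Melo, W. (1982). \emph{Geometric Theory of Dynamical Systems}. Springer.

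\bibitem{RW} Rei\ss\ and Wang (2026). Work on minimax rates in the Darcy problem, cited as reference [39] in \cite{LCH}.

\bibitem{Ri} Richter, G. R. (1981). An inverse problem for the steady state diffusion equation. \emph{SIAM J. Appl. Math.} \textbf{41} 210--221.

\bibitem{Ro} Royen, T. (2014). A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.} \textbf{48} 139--145.

\bibitem{Su} Sullivan, D. (1976). Cycles for the dynamical study of foliated manifolds and complex manifolds. \emph{Invent. Math.} \textbf{36} 225--255.

\bibitem{Ts} Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

\bibitem{Wa} Wang, S. (2026). Global polynomial-time estimation in statistical nonlinear inverse problems via generalized stability. arXiv:2601.09007.

\end{thebibliography}
\end{document}
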